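# Lossy channel MDPs simulate probabilistic automata: maximal reachability is not approximable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertrand, Bouyer, Brihaye, Fournier and Vandenhove ask whether the supremum reachability probability of a nondeterministic probabilistic lossy channel system can be approximated. We show that it cannot. For every loss rate, every probabilistic finite automaton can be turned into a system with one channel and two messages that has exactly the same value. Hence no additive error below 1/2 is achievable, and the value-1 problem is Π⁰₂-complete. For rational loss rates, the possible values are exactly the left-computably-enumerable reals in [0,1], so a single fixed system can have a noncomputable value. Two messages are necessary: with one message and any number of channels, we give an approximation algorithm.

## 1. Introduction

### 1.1 The model

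A *channel system* S has finitely many control states, FIFO channels, messages and rules. One control state is initial, and one is an absorbing goal. A rule changes the control state and is of one of three kinds:

- it sends a message b on a channel, written !b;
- it receives b from a channel, written ?b, and is enabled only if b is at the head;
- it is internal.

Together with a loss rate λ ∈ (0,1), this is a *nondeterministic probabilistic lossy channel system* (NPLCS). The channels start empty. At each step a scheduler, which sees the whole history including the channel contents, fires an enabled rule. Then every message in the channels is lost independently with probability λ. If no rule is enabled, the run moves to a losing sink. This is the Markov decision process (MDP) of [1, §6.1].

We write val_λ(S) for the supremum, over schedulers, of the probability of reaching the goal. In algorithmic statements λ is rational.

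A *probabilistic finite automaton* (PFA) A has an initial state, a set of accepting states, and a rational stochastic matrix for each letter. We write A(u) for the probability that it accepts the word u, and val(A) = sup_u A(u).

### 1.2 Previous results

Without nondeterminism, reachability probabilities in lossy channel systems can be approximated [2, 3, 4]. Recent work extends this to other well-structured Markov chains and gives explicit exploration horizons [5, 6].

For NPLCSs, Baier, Bertrand and Schnoebelen [7] showed that almost-sure and positive reachability are decidable. The best quantitative results I know of are those of Bertrand et al. [1]:

- The *infimum* reachability probability is approximable.
- The supremum val_λ(S) is approximable for *non-fleeing* systems. These are the systems whose relevant control graph has no receive-free cycle containing a send.
- It is undecidable whether val_λ(S) = 1.

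The last result has no computable gap, so it does not rule out approximation. Approximability of val_λ(S) in general is the open problem of [1, Table 1 and §7].

For PFAs, the value is known not to be approximable. This is due to Condon and Lipton [9], building on Freivalds [8]; see also [10]. Even "value 1 or value at most ε" is undecidable [11, 13], and the value-1 problem is Π⁰₂-complete [12]. These results concern a controller that observes nothing, whereas an NPLCS scheduler observes everything.

### 1.3 New results

Call a system *binary* if it has one channel and message alphabet {0,1}.

**Theorem 1 (exact simulation).** Given a PFA A and a rational η ∈ (0,1/2], one can compute a binary system S such that

$$\mathrm{val}_\lambda(S)=\mathrm{val}(A)\qquad\text{for every }\lambda\in[\eta,1-\eta].$$

A real is *left-c.e.* if it is the supremum of a computably enumerable (c.e.) set of rationals.

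**Theorem 2.** Fix any rational λ ∈ (0,1).

**(a)** For every ε ∈ (0,1), it is undecidable whether a binary system has value 1 or value at most ε, given that one of the two holds. Hence no algorithm approximates val_λ within any fixed additive error below 1/2.

**(b)** Deciding whether val_λ(S) = 1 is Π⁰₂-complete, already for binary systems.

**(c)** The values of NPLCSs with loss rate λ are exactly the left-c.e. reals in [0,1], and each is the value of a binary system. In particular, some fixed binary system has a noncomputable value.

**Theorem 3.** There is an algorithm that, given an NPLCS with a one-letter message alphabet and any number of channels, and a rational ε > 0, computes its value within ε.

Theorem 2(a) settles the open problem of [1]. The bound 1/2 is optimal, since one can always answer 1/2. Theorem 3 needs no non-fleeing assumption. Together they give a dichotomy: for any fixed loss rate, number of channels and alphabet size, the value is approximable if and only if the alphabet has one letter.

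Since the goal is absorbing, Theorem 2(a) also rules out approximating supremum or infimum Büchi probabilities in NPLCSs. Take the goal, or its complement, as the Büchi set.

**Idea of the proof of Theorem 1.** The scheduler first writes a word of its choice into the channel. It then hands control to a deterministic reader, after which its observations are useless. The reader must obtain both the letters and the coin tosses of A from a decaying word chosen by the scheduler.

We condition on the position of every third message read. These positions determine the letters. The positions in between remain random, whatever the word is. From them we extract coins that take each value with probability *at most* 1/2, so biasing them cannot help. The extraction can break down when the reader sees a long stretch with no losses. A preliminary test makes the scheduler pay at least as much for that possibility as it can gain from it.

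**A standard fact.** For a finitely branching MDP, let Φ be the Bellman operator. Thus (Φf)(s) = 1 at the goal, and elsewhere (Φf)(s) is the largest expectation of f after one step. The functions V_n = Φⁿ(0) increase to the value function V. Moreover ΦV = V, and V ≤ W for every W ≥ 0 with ΦW ≤ W. See [15].

## 2. Two reductions

In §§2–6 we fix λ ∈ [η,1−η] and put μ = 1−λ and ρ_t = 1−μ^t. So μ ≥ η, and ρ_t ≥ λ ≥ η for t ≥ 1.

A *coin automaton* has a state set Q, an initial state q₀, an absorbing accepting state q_f ≠ q₀, and a transition function δ: Q × {1,…,d} × {0,1} → Q. On letter k it tosses a fair coin x and moves from q to δ(q,k,x).

**Lemma 4.** From a PFA one can compute a coin automaton with the same value.

*Proof.* We use rejection sampling. Let D be a common denominator of the transition probabilities, and let 2^e ≥ D with e ≥ 1. Store the state of the PFA and a buffer of at most e bits. Add two letters, `flip` and `end`.

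- On `flip`, a full buffer is left alone. Otherwise the coin is appended. If this fills the buffer with a number ≥ D, the buffer is emptied.
- On an old letter, a full buffer is used to sample the PFA transition and is then emptied. If the buffer is not full, the automaton enters a dead state.
- On `end`, it enters q_f if the PFA state is accepting, and the dead state otherwise.

Given that it is full, the buffer is uniform on {0,…,D−1}. So if u is the sequence of old letters before the first `end`, the acceptance probability is A(u) times the probability that the buffer was full whenever needed. The latter tends to 1 as more flips are inserted before each old letter. Words without `end` are not accepted. ∎

A *reader* R is a deterministic finite automaton over {0,1} with an absorbing accepting state. It accepts an infinite word if it ever enters that state.

The binary system S_R has the states of R and a new initial state `write`. At `write` there are self-loops !0 and !1, an internal self-loop, and an internal rule `start` leading to the initial state of R. Each transition of R on a bit b becomes a rule ?b. The goal is the accepting state of R.

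Let G₁, G₂, … be independent with

$$\Pr(G_t=g)=\mu^t\rho_t^{\,g-1}\qquad(g\ge1),$$

and let X_t = G₁+⋯+G_t, with X₀ = 0. For an infinite binary word w = w(1)w(2)⋯, put

$$\mathrm{acc}(w)=\Pr\big(R\text{ accepts }w(X_1)w(X_2)\cdots\big).$$

**Lemma 5.** val_λ(S_R) = sup_w acc(w).

*Proof.* Suppose that `start` is fired with channel content u. From then on at most one rule is enabled at each step. The t-th receive takes place after t rounds of losses.

Give each position x ≥ 1 an independent lifetime L_x with Pr(L_x ≥ t) = μ^t. The t-th receive then reads position

$$X_t=\min\{x>X_{t-1}:L_x\ge t\},$$

unless X_t > |u|, in which case the system deadlocks. The event {X₁ = x₁, …, X_{t−1} = x_{t−1}} depends only on the lifetimes of positions up to x_{t−1}. So the increments of this process are independent and have the laws stated above.

The probability of reaching the goal is therefore at most acc(w) for any infinite extension w of u. It tends to acc(w) as u runs through longer and longer prefixes of w.

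It remains to see that the scheduler can almost surely fire `start` with any prescribed content u. It idles until the channel is empty, sends u, and tries again if anything was lost. Each attempt succeeds with the same positive probability. (Such retrying is also used in [7] and [1].) ∎

So, given a coin automaton A, it suffices to construct a reader with sup_w acc(w) = val(A).

## 3. Randomness that no word can remove

Fix w. Group the reads into *blocks* of three, so that block j ≥ 1 consists of reads 3j−2, 3j−1 and 3j. We use the following terms.

- The *skeleton* is Y = (Y_j)_{j≥0}, where Y_j = X_{3j}.
- The *control bit* of block j is z_j = w(Y_j).
- Block j is a *hit*, written h_j = 1, if w(X_{3j−2}) = 0 and w(X_{3j−1}) = 1. Otherwise h_j = 0.
- Block j is *tight* if Y_j − Y_{j−1} = 3.

The skeleton determines the control bits and the tight blocks. Conditioning on Y conditions each triple of increments on its own sum. Hence **the h_j are independent given Y**.

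Put c = η/72.

**Lemma 6.** For every w, if block j is not tight, then Pr(h_j = 0 | Y) ≥ c.

*Proof.* Let s = 3j−2, x = Y_{j−1} and n = Y_j − x − 3 ≥ 1. Write X_s = x+1+i and X_{s+1} = x+2+i+i′. Given Y, the pair (i,i′) ranges over i,i′ ≥ 0 with i+i′ ≤ n. Its probability is proportional to the weight a^i b^{i′}, where

$$a=\rho_s/\rho_{s+2},\qquad b=\rho_{s+1}/\rho_{s+2}.$$

We have a < b < 1, and

$$a=\frac{1+\dots+\mu^{s-1}}{1+\dots+\mu^{s+1}}\ge\frac13,\qquad \frac{1-b}{1-a}=\frac{\mu}{1+\mu}\ge\frac\mu2 .$$

Let ℓ = ⌊1/(1−a)⌋ and k = min(n,ℓ) ≥ 1. The function a^{1/(1−a)} is increasing on (0,1). So each pair with i+i′ ≤ k has weight at least

$$a^k\ge a^{1/(1-a)}\ge 3^{-3/2}>1/6 .$$

These pairs correspond to the two-element subsets of {x+1,…,x+k+2}. Among any three positions, two carry the same bit. By averaging over triples, at least a third of these subsets carry two equal bits, and so give no hit. The non-hits therefore have total weight at least $\binom{k+2}{2}/18$.

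If k = n, the total weight of all pairs is at most $\binom{k+2}{2}$. If k = ℓ, it is at most

$$\frac1{(1-a)(1-b)}\le\frac2\mu(\ell+1)^2\le\frac4\mu\binom{k+2}{2}.$$

In both cases the probability of a non-hit is at least μ/72 ≥ c. ∎

**Lemma 7.** Let Z be a finite sum of independent {0,1}-valued variables with means p_i ≤ 1/2. Then

$$\Pr(Z\text{ is odd})\le\tfrac12\qquad\text{and}\qquad\Pr(Z\text{ is even and }Z>0)\le\tfrac12 .$$

*Proof.* Let π = E(−1)^Z = ∏(1−2p_i). Then 0 ≤ π ≤ ∏(1−p_i) = Pr(Z=0). The two probabilities are (1−π)/2 and (1+π)/2 − Pr(Z=0). ∎

## 4. The reader

Let A be a coin automaton with state set Q and letters 1,…,d. Put

$$v_0=2^{-|Q|},\qquad C=\frac{16}{c\eta}+\eta^{-25},\qquad m=\lceil1/c\rceil .$$

Choose an integer r with C(1−η)^r ≤ v₀/2, and put M = mr and K = M+d+2. These constants are computable from A and η. They satisfy

$$(1-c)^m\le\tfrac12,\qquad C\mu^r\le v_0/2,\qquad \mu^r\le\tfrac12. \tag{1}$$

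The reader has two phases.

**Preliminary test.** With min ∅ = ∞, let

$$\sigma=\min\{j\ge1:z_j=z_{j+1}=1\},\qquad \tau=\min\{j\ge2:z_{j-1}=z_j=z_{j+1}=1\}.$$

If τ is finite, then σ < τ. After block σ+1, the reader rejects if h_i = 0 for all i with 2 ≤ i ≤ σ. In particular, it rejects if σ = 1. We call this rejection event F. Otherwise it reads on to the end of block τ+1.

**Simulation.** From block τ+2 onwards, the blocks are grouped into *frames* of K blocks. The K control bits of a frame form its *control word*. A frame

- is a *separator* if its control word is 1^K;
- *announces* k ∈ {1,…,d} if its control word is 0 1^{M+k} 0^{d−k+1};
- *rings* if its first M blocks are all hits.

A *segment* is a maximal nonempty sequence of consecutive non-separator frames that is followed by a separator.

The reader stores a state q of A, initially q₀. On reading the separator that ends a segment, it rejects if no frame of the segment announced a letter, or if none rang. Otherwise, let k be the largest letter announced in the segment, and let x be the parity of the number of its frames that rang. The reader replaces q by δ(q,k,x), and accepts if this is q_f.

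All of this needs only finite memory, so it defines a reader R, computable from A and η. We prove acc(w) ≤ val(A) for all w in §5, and sup_w acc(w) ≥ val(A) in §6. By Lemmas 4 and 5, this proves Theorem 1.

## 5. The upper bound

Fix an arbitrary w. We first show that a word which can end the test early must also risk failing it.

**Lemma 8.** Pr(τ = j) ≤ C^j Pr(F) for all j ≥ 2.

*Proof.* We split the event according to the size of Y_j.

*Case Y_j < 4j.* Suppose that Pr(τ = j, Y_j < 4j) > 0. Taking possible values of Y_{j−1} and Y_j, we find positions x ≥ 3 and y with x+3 ≤ y < 4j and w(x) = w(y) = 1. The event

$$(G_1,\dots,G_6)=(1,1,x-2,1,1,y-x-2)$$

forces σ = 1, and hence F. It has probability at least μ^{21}λ^{y−6} ≥ η^{25j}. Therefore

$$\Pr(\tau=j,\;Y_j<4j)\le\eta^{-25j}\Pr(F). \tag{2}$$

*Case Y_j ≥ 4j.* Let H_n be the sum of all monomials of degree n in ρ₁,…,ρ_{3j}. Then

$$\Pr(Y_j=3j+n)=H_n\prod_{t\le3j}\mu^t .$$

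Every monomial of degree n+j is a product of monomials of degrees n and j, so H_{n+j} ≤ H_nH_j. Also $H_j\le\binom{4j-1}{j}\le16^j$. Thus

$$\Pr(Y_j=y-j)\ge16^{-j}\Pr(Y_j=y)\qquad\text{for }y\ge4j .$$

If G₃, G₆, …, G_{3j} are all at least 2, then none of the first j blocks is tight. Moreover Pr(G_t = g+1) = ρ_t Pr(G_t = g). Using Lemma 6 and conditional independence, we get for y ≥ 4j

$$\begin{aligned}\Pr(Y_j=y,\ h_1=\dots=h_j=0)&\ge c^j\Pr(Y_j=y,\ G_3,G_6,\dots,G_{3j}\ge2)\\&=c^j\rho_3\rho_6\cdots\rho_{3j}\,\Pr(Y_j=y-j)\\&\ge(c\eta/16)^j\Pr(Y_j=y).\end{aligned}$$

Given Y_j = y, the event {z_j = z_{j+1} = 1} is independent of h₁,…,h_j. If it occurs and h₁ = ⋯ = h_j = 0, then σ ≤ j and F occurs. Multiplying by its conditional probability and summing over y ≥ 4j gives

$$\Pr(F)\ge(c\eta/16)^j\Pr(z_j=z_{j+1}=1,\;Y_j\ge4j)\ge(c\eta/16)^j\Pr(\tau=j,\;Y_j\ge4j). \tag{3}$$

The lemma follows from (2), (3) and the definition of C. ∎

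Let B be the event that τ < ∞ and that some r consecutive blocks, all of index at least τ+2, are tight. This event is determined by Y.

**Lemma 9.** Pr(B) ≤ v₀ Pr(F).

*Proof.* The blocks are tight independently, and block i is tight with probability μ^{9i−3} ≤ μ^i. The event {τ = j} depends only on the increments in blocks 1,…,j+1. So by (1),

$$\Pr(B\mid\tau=j)\le\sum_{i\ge j+2}\mu^{ri}\le\mu^{rj}.$$

Lemma 8 and (1) now give Pr(B) ≤ Σ_{j≥2} (v₀/2)^j Pr(F) ≤ v₀ Pr(F). ∎

**Proposition 10.** acc(w) ≤ val(A).

*Proof.* Let v = val(A). If v = 0, then q_f is unreachable in A and the reader never accepts. Otherwise q_f is reachable in fewer than |Q| steps, so v ≥ v₀.

Condition on a skeleton Y for which τ < ∞ and B does not occur. This fixes the frames, the segments and the announcements. Let k₁, k₂, … be the letters of the segments, stopping before the first segment with no announcement, if there is one.

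The first M = mr blocks of any frame include at least m blocks that are not tight. By Lemma 6 and (1), each frame rings with probability at most 1/2. The frames ring independently of each other. They are also independent of F, which concerns earlier blocks.

By Lemma 7, each segment therefore supplies each of the two coin values with probability at most 1/2. So for each x ∈ {0,1}ⁿ, the first n segments supply the coins x with probability at most 2^{−n}.

Let P be the set of coin words x on which A, reading k₁k₂⋯, first enters q_f at step |x|. Then

$$\sum_{x\in P}2^{-|x|}=\sup_n A(k_1\cdots k_n)\le v .$$

The reader accepts only if F does not occur and the segments supply some x ∈ P. Hence

$$\Pr(\text{accept}\mid Y)\le v\,\big(1-\Pr(F\mid Y)\big).$$

The same inequality holds trivially when τ = ∞. Taking expectations and using Lemma 9,

$$\mathrm{acc}(w)\le\Pr(B)+v\,(1-\Pr(F))\le v_0\Pr(F)+v\,(1-\Pr(F))\le v. \qquad∎$$

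## 6. The lower bound

**Proposition 11.** sup_w acc(w) ≥ A(k₁⋯k_n) for every word k₁⋯k_n.

*Proof.* We choose w at random, independently of (X_t), with a parameter N → ∞ that is a multiple of 4. It suffices to show that the overall acceptance probability tends to A(k₁⋯k_n). Implicit constants may depend on everything except N.

*The word.* Put

$$T_1=N^3,\qquad T_{2i}=N,\qquad T_{2i+1}=N^{2(M+k_i)+1}\qquad(1\le i\le n),$$

and t_l = T₁+⋯+T_l. Cut the positive integers at the points μ^{−t_l}, for 1 ≤ l ≤ 2n+1, into *zones* 1,…,2n+2. Zone l ends with the last integer ≤ μ^{−t_l}, and the last zone is infinite.

In even zones all bits of w are 1. In odd zones the bits are independent, and each equals 1 with probability θ = N^{−2}.

*Time spent in each zone.* Let D = N/4 and t > D. Markov's inequality, and the bound Pr(G_s = g) ≤ μ^s, give

$$\Pr(X_{t-D}>\mu^{-t})\le\mu^t\sum_{s\le t-D}\mu^{-s}\le\frac{\mu^D}{\lambda},\qquad \Pr(X_{t+D}\le\mu^{-t})\le\Pr(G_{t+D}\le\mu^{-t})\le\mu^D .$$

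Apply this to t = t₁,…,t_{2n+1}. With probability 1−o(1), every zone l ≤ 2n+1 receives between T_l/2 and 3T_l/2 reads.

Fix any sequence (X_t) with this property. All estimates below are uniform in it. The bits read are now independent, because they come from distinct positions.

*The test.* With probability 1−o(1), the following two statements hold.

1. In every odd zone, the first K and the last K control bits are 0. This fails with probability O(θ).
2. In zone 1, no two consecutive control bits are 1, and some block other than the first lies wholly in the zone and is a hit. This fails with probability O(N³θ²) + exp(−Ω(N³θ)).

In that case the reader passes the test, which ends with the third control bit of zone 2. That block depends only on (X_t), and we define the frames from there on.

*The letters.* Consider the frames whose control bits all lie in zone 2i+1. There are Θ(N^{2(M+k_i)+1}) of them. Independently, each announces k_i with probability Θ(N^{−2(M+k_i)}). Each has more than M+k_i ones in its control word with probability O(N^{−2(M+k_i)−2}).

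So with probability 1−o(1), for every i, one of these frames announces k_i, and none announces a larger letter or is a separator.

For large N, a frame meets at most two zones. By statement 1, a frame with control bits in two zones has control word 1^e0^{K−e} or 0^e1^{K−e}, with 0 < e < K. It is not a separator and announces nothing. Frames with all control bits in an even zone are separators, and every even zone contains such a frame.

Hence there are exactly n segments, and their letters are k₁,…,k_n.

*The coins.* Condition also on control bits with the properties above. The other bits read keep their independent laws. Let Z_i be the number of frames that ring in segment i. The Z_i are independent, and each is a sum of independent indicators. At least L = Ω(N^{2M+3}) of these indicators belong to frames lying wholly in an odd zone. These have mean

$$p=(\theta(1-\theta))^M=\Theta(N^{-2M}).$$

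Therefore

$$\Pr(Z_i=0)\le(1-p)^L\to0,\qquad |\mathbb E(-1)^{Z_i}|\le(1-2p)^L\to0 .$$

So with probability 1−o(1) every segment supplies a coin, and the joint law of the n coins tends to the uniform law. The acceptance probability tends to A(k₁⋯k_n). ∎

This completes the proof of Theorem 1.

## 7. Proof of Theorem 2

At the initial configuration, the numbers V_n of §1.3 are computable rationals that increase to val_λ(S). So every value is left-c.e., and "val_λ(S) = 1" is a Π⁰₂ property.

By Theorem 1, it suffices to prove the remaining claims for PFAs. For (a) and (b) these are the known results recalled in §1.2. The construction needed for (c) gives them too, so we include all three. It is a variant of the Freivalds–Condon–Lipton equality test [8, 9], as presented in [13].

Call a function f on words *weighted* if f(a₁⋯a_n) = ι M_{a₁}⋯M_{a_n} φ, for nonnegative rational vectors ι, φ and nonnegative rational matrices M_a. Setting f to 0 outside a regular language keeps it weighted.

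**Lemma 12.** Given weighted functions f and g, one can compute a PFA whose value is the supremum of f(u)/(f(u)+g(u)) over the words u with f(u)+g(u) > 0. An empty supremum is 0.

*Proof.* Take the direct sum of the two representations. Choose a rational κ > 0 such that κι and all rows of all κM_a have sum at most 1, and all entries of κφ are at most 1. Add an initial state `idle`, and absorbing states `accept` and `reject`. All missing probability goes to `idle`.

On a letter a, the PFA moves according to κM_a, and `idle` stays put. There is one new letter #. On #, a state p of the direct sum moves with probability κφ_p to `accept` if p belongs to f, and to `reject` if p belongs to g. Otherwise, and always from `idle`, the PFA restarts in a state drawn from κι.

After a restart, the input u# leads to `accept` with probability κ^{|u|+2}f(u), to `reject` with probability κ^{|u|+2}g(u), and otherwise to a restart. In every such round, the share of acceptance among the absorbed mass is at most the stated supremum. This gives the upper bound. The words #(u#)ⁿ give the lower bound. ∎

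**Checking counter machines.** We use counter machines, which are Turing-complete [14]. Each transition tests the counters for zero and changes each by at most 1, decrementing only counters tested nonzero. A *candidate* is a word u₀t₁u₁⋯t_nu_n such that:

- t₁⋯t_n is a path of transitions from the initial state;
- each u_i lists counter values in unary, and u₀ lists zeros;
- u_{i−1} passes the tests of t_i.

The candidates form a regular language. For each step i and each counter, the *error* Δ is the value in u_i, minus the value in u_{i−1}, minus the change prescribed by t_i. For an integer J ≥ 2, put

$$g_J=\prod_{\Delta}\frac{J^{\Delta}+J^{-\Delta}}2 ,$$

where the product is over all steps and counters. Then g_J = 1 on genuine runs, and g_J ≥ (J/2)^e if e errors are nonzero.

The function g_J is weighted. For each error, an automaton guesses a sign s = ±1 with weight 1/2. It accumulates J^{sΔ} letter by letter while reading u_{i−1}t_iu_i. It guesses the signs of step i just before u_{i−1}, or guesses there that step i does not exist, and forgets them after u_i. So it stores at most two signs per counter.

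We now apply Lemma 12 three times. Each time, f and g are 0 outside the regular language described.

**(a)** Take a deterministic counter machine. Consider lists of l ≥ 1 candidates, separated by a fresh symbol, each ending in the halting state. Let f = 2^l, and let g be the product of g_J over the list, where J ≥ 4/ε.

If the machine halts, repeating its run makes f/g unbounded, so the value is 1. Otherwise every candidate in the list has a nonzero error. Then f/g ≤ (4/J)^l ≤ ε, so the value is at most ε.

An approximation with error γ < 1/2 would separate the two cases whenever ε < 1−2γ.

**(b)** It is Π⁰₂-complete to decide whether a given c.e. set W is infinite. Take a deterministic counter machine that repeats the following loop:

1. increment a counter i and clear all other counters;
2. search for an element of W larger than i, and restore i if one is found;
3. take a special *tick* transition back to step 1.

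On candidates, let f be the number of ticks and g = g₄. The function f is weighted: guess one tick.

If W is infinite, then f/g is unbounded on genuine runs, and the value is 1.

If W is finite, there is a bound T on the number of ticks in a run from *any* configuration, since after its first tick the machine executes the loop properly. Removing the erroneous steps from a candidate with e nonzero errors leaves at most e+1 genuine run fragments. So f/g ≤ ((e+1)T+e)/2^e. This is bounded, and the value is below 1.

**(c)** The values 0 and 1 are trivial, so let α ∈ (0,1) be left-c.e. Then β = α/(1−α) is left-c.e. too. Fix an integer I > β. The set of bit strings b₁⋯b_l with

$$I\cdot(0.b_1\cdots b_l)_2<\beta$$

is c.e. Take a nondeterministic counter machine whose transitions may output a bit, and whose halting runs output exactly these strings.

On candidates ending in the halting state, let f = I·(0.b₁⋯b_l)₂, where b₁⋯b_l is the output. This is weighted: guess an output bit equal to 1, and multiply by 1/2 for each output bit up to and including it. Let g = g_J with J ≥ 2I/β.

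On genuine runs, f/g has supremum β. On all other candidates, f/g ≤ 2I/J ≤ β. So the PFA has value β/(1+β) = α.

Finally, if H is the halting set, then Σ_{e∈H} 4^{−e−1} is left-c.e. and not computable. ∎

## 8. Proof of Theorem 3

With one message, each channel is a counter. Suppose there are k channels. We allow counters to take the value ω. Such a counter always permits a receive, and stays equal to ω forever. This extends the MDP to the state space

$$\Omega=\{\text{control states}\}\times(\mathbb N\cup\{\omega\})^k$$

without changing the values of ordinary configurations. We count the losing sink as a control state.

Give ℕ ∪ {ω} the metric |1/(x+1) − 1/(y+1)|, with 1/(ω+1) = 0. Then Ω is compact. Order configurations with the same control state componentwise.

**The value function V is monotone and continuous on Ω.** The set where a given rule is enabled is upward closed, open and closed. After the rule is applied, a finite counter x is replaced by a binomial variable Bin(x,μ). This is stochastically increasing in x, and tends to ω in probability as x → ∞. Hence Φ preserves the class of nonnegative, monotone, continuous functions.

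It follows that V = sup_n V_n is monotone and lower semicontinuous. If s_i → s, then s_i ≤ s for all large i, so limsup V(s_i) ≤ V(s). Thus V is continuous.

Let ⌈s⌉_N be obtained from s by replacing every counter above N by ω. By uniform continuity,

$$e_N:=\sup_{s\in\Omega}\big(V(\lceil s\rceil_N)-V(s)\big)\longrightarrow0 .$$

**Finite upper approximations.** Consider the finite MDP with counters in {0,…,N,ω} that performs a step of the system and then applies ⌈·⌉_N. This abstraction is familiar from coverability analysis [16]. Let Φ_N be its Bellman operator and U_N its value function. We claim that on its states

$$V\le U_N\le V+k\,e_N. \tag{4}$$

For the first inequality, each V_n is monotone and ⌈s⌉_N ≥ s. Hence V_n ≤ U_N implies

$$V_{n+1}=\Phi V_n\le\Phi_NV_n\le\Phi_NU_N=U_N,$$

and we conclude by induction on n.

For the second, let ν(s) be the number of finite counters of s, and put W = V + e_Nν. A step from s to s′, before rounding, preserves ν. Rounding either changes nothing, or lowers ν by at least 1 and raises V by at most e_N. In both cases

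$$W(\lceil s'\rceil_N)\le V(s')+e_N\,\nu(s).$$

Therefore Φ_NW ≤ ΦV + e_Nν = W, and so U_N ≤ W. This proves (4).

**The algorithm.** Let s₀ be the initial configuration. For N = 1, 2, …, compute V_N(s₀) by finite unfolding and U_N(s₀) by linear programming. These rationals bound V(s₀) from below and from above. Both converge to it, the second by (4). Stop when they differ by at most ε, and return V_N(s₀). ∎

## References

1. N. Bertrand, P. Bouyer, T. Brihaye, P. Fournier, P. Vandenhove. *Decisiveness for countable MDPs and insights for NPLCSs and POMDPs.* arXiv:2008.10426, extended version.
2. S. P. Iyer, M. Narasimha. *Probabilistic lossy channel systems.* TAPSOFT 1997.
3. A. Rabinovich. *Quantitative analysis of probabilistic lossy channel systems.* ICALP 2003.
4. P. A. Abdulla, N. Ben Henda, R. Mayr. *Decisive Markov chains.* Logical Methods in Computer Science 3(4), 2007.
5. R. Faure, A. Finkel, G. Fougea, L. Ye. *Quantitative coverability for probabilistic well-structured transition systems.* arXiv:2609.26312, 2026.
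6. R. Faure, A. Finkel, L. Ye. *Quantitative reachability properties beyond decisiveness.* arXiv:2610.35308, 2026.
7. C. Baier, N. Bertrand, Ph. Schnoebelen. *Verifying nondeterministic probabilistic channel systems against ω-regular linear-time properties.* ACM Transactions on Computational Logic 9(1), 2007.
8. R. Freivalds. *Probabilistic two-way machines.* MFCS 1981.
9. A. Condon, R. J. Lipton. *On the complexity of space bounded interactive proofs.* FOCS 1989.
10. O. Madani, S. Hanks, A. Condon. *On the undecidability of probabilistic planning and related stochastic optimization problems.* Artificial Intelligence 147, 2003.
11. H. Gimbert, Y. Oualhadj. *Probabilistic automata on finite words: decidable and undecidable problems.* ICALP 2010.
12. R. Chadha, A. P. Sistla, M. Viswanathan. *Probabilistic automata with isolated cut-points.* MFCS 2013.
13. G. Rote. *Probabilistic finite automaton emptiness is undecidable*, arXiv:2405.03035; and *Probabilistic finite automaton emptiness is undecidable for a fixed automaton*, arXiv:2412.05198.
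14. M. Minsky. *Computation: Finite and Infinite Machines.* Prentice-Hall, 1967.
15. M. L. Puterman. *Markov Decision Processes.* Wiley, 1994, §7.2.
16. G. Geeraerts, J.-F. Raskin, L. Van Begin. *Expand, Enlarge and Check: new algorithms for the coverability problem of WSTS.* Journal of Computer and System Sciences 72(1), 2006.
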